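\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}

\title{Non-backtracking walks and the independence sequences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alavi, Malde, Schwenk and Erd\H{o}s conjectured that forests have unimodal independence sequences, and proofs have recently appeared. We ask how many cycles this statement can tolerate. We prove that it holds for every sufficiently large graph whose non-backtracking walks grow at rate at most $4$, with no restriction on the degrees. This includes all large $n$-vertex graphs of girth at least $\log_2 n+2$. The same method shows that replacing each edge of an arbitrary graph with any fixed connected graph with non-adjacent endpoints gives a unimodal sequence, with finitely many exceptions. In the other direction, we construct non-unimodal graphs which are unions of two forests, have logarithmic girth, and have growth rate below $4.57$.
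\end{abstract}

\maketitle

\section{Introduction}

Let $i_k$ denote the number of independent sets of size $k$ in a finite graph $G$. The \emph{independence sequence} $(i_k)$ is called \emph{unimodal} if it weakly increases up to some index and weakly decreases afterwards. Alavi, Malde, Schwenk and Erd\H{o}s~\cite{AMSE} showed that general graphs are as far from having this property as possible, and conjectured that forests always have it. In this paper we give a criterion for unimodality which allows both cycles and arbitrary degrees, and use it to find out how far beyond forests the conjecture extends.

We begin with what is known. Claw-free graphs have log-concave independence sequences~\cite{Ham}, and even real rooted independence polynomials~\cite{CS}. Bendjeddou and Hardiman~\cite{BH} used Lorentzian polynomials to prove log-concavity for every graph obtained by replacing all the edges of some graph with a caterpillar $W_4$, and Liu and Tang~\cite{LT} extended this to a family of further replacements. Trees need not be log-concave~\cite{KL}, which led Bendjeddou and Hardiman to ask for a criterion implying unimodality directly. The conjecture was then proved for all sufficiently large forests by Fang, Lu, Nevo, Yao and Zheng~\cite{FLNYZ}, and for all forests in manuscripts of Zhang and Li~\cite{ZL} and of Li, Vallier and Zhang~\cite{LVZ}. On the other hand, Bhattacharyya and Kahn~\cite{BK} found a bipartite graph whose sequence is not unimodal.

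The following parameter measures how far a graph is from being a forest.

\begin{DEF}
A walk $v_0,v_1,\dots,v_L$ is \emph{non-backtracking} if $v_{j+2}\neq v_j$ for all $j$. If $G$ has $w_L$ such walks of length $L$, its \emph{growth rate} is $\rho(G)=\limsup_L w_L^{1/L}$.
\end{DEF}

Equivalently, $\rho(G)$ is the spectral radius of the non-backtracking matrix of $G$. Forests are exactly the graphs with $\rho=0$, and attaching trees to a graph does not change $\rho$. Our main result is the following.

\begin{THM}\label{thm:main}
There is an $n_0$ such that every graph $G$ with at least $n_0$ vertices and $\rho(G)\le 4$ has a unimodal independence sequence.
\end{THM}

This applies, for example, to the random graph $G(n,d/n)$ with $1<d<4$, whose growth rate is $d+o(1)$ with high probability~\cite{BLM}. It also shows that, for large graphs, only the short cycles need to be excluded.

\begin{COR}\label{cor:girth}
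Every graph with $n\ge n_0$ vertices and girth at least $\log_2 n+2$ has a unimodal independence sequence.
\end{COR}

Our second application concerns edge replacement. Let $W$ be a graph with two distinguished vertices, its \emph{endpoints}. The operator $R_W$ replaces every edge of a graph with a copy of $W$, in either direction, identifying the endpoints with the ends of the edge.

\begin{THM}\label{thm:replace}
Let $W$ be any connected graph with non-adjacent endpoints. All but finitely many graphs in the image of $R_W$ have a unimodal independence sequence.
\end{THM}

The conclusion is weaker than the log-concavity of~\cite{BH,LT}, but $W$ is now arbitrary, and need not itself be unimodal. Finally, we show that the conjecture fails for the next class after forests in the hierarchy of arboricity.

\begin{THM}\label{thm:counter}
There are a constant $c>0$ and arbitrarily large bipartite graphs $G$ of bounded degree such that $G$ is a union of two forests, $G$ has girth at least $c\log|V(G)|$, $\rho(G)<4.57$, and the independence sequence of $G$ is not unimodal.
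\end{THM}

Thus $4$ is the best possible integer in Theorem~\ref{thm:main}, and the girth in Corollary~\ref{cor:girth} is optimal up to a constant factor.

The positive results are proved by revealing a random independent set one vertex at a time. For Theorem~\ref{thm:main} we reveal first the vertices from which most non-backtracking walks start. In this order a typical vertex starts few paths into the unrevealed graph, however large the degrees are. This gives a central limit theorem, and hence log-concavity near the mean. A separate entropy argument shows that every local maximum of the sequence is near the mean. It takes the place of the known tail inequalities for forests~\cite{LM}, which are not available here.

Several ingredients are borrowed. Passing from a central limit theorem to log-concavity is the strategy of~\cite{FLNYZ}, and the Fourier argument is as in~\cite{JPSS}. The tree recursion is due to Weitz~\cite{Wei}, and we use it to build couplings in the manner of~\cite{CZ}. Combining it with H\"older's inequality and path counts goes back to~\cite{SSSY}. Bounds on squared influences were used for trees of unbounded degree in~\cite{CYYZ}. Counting only the paths which start at their smallest vertex is inspired by weak colouring numbers~\cite{KY}. Theorem~\ref{thm:counter} builds on the first moment approach to phase coexistence of~\cite{DFJ,MWW}.

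\subsection{Structure of this paper}
Section~\ref{sec:prelim} collects elementary estimates. Section~\ref{sec:criterion} introduces tame classes of graphs and proves that their large members are unimodal. Section~\ref{sec:app} deduces Theorems~\ref{thm:main} and~\ref{thm:replace}, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\subsection{Conventions}
Graphs are finite, simple and undirected, and paths do not repeat vertices. We identify a set of vertices with the subgraph it induces. We write $N(A)$ for the set of neighbours of vertices of $A$, and $N[A]=A\cup N(A)$. Logarithms are natural unless a base is shown. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{The hard-core model}
For a graph $H$ and a \emph{fugacity} $\lambda>0$, let $Z_H=\sum_k i_k(H)\lambda^k$. The \emph{hard-core measure} $\mu_H$ gives an independent set $\sigma$ probability $\lambda^{|\sigma|}/Z_H$. The first two derivatives of $\log Z_H$ with respect to $\log\lambda$ are the mean and variance of $|\sigma|$.

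For laws $\mu,\mu'$ of random sets, let $\mathsf d(\mu,\mu')$ be the minimum of $\E|\sigma\triangle\sigma'|$ over all couplings. For $v\in V(H)$ we define the following functions of the pair $(H,v)$:
\begin{gather*}
R=\lambda\frac{Z_{H-N[v]}}{Z_{H-v}},\qquad \theta=\frac{R}{1+R}=\mu_H(v\in\sigma),\qquad s=\log\frac{\lambda}{R},\\
D=\frac{d\log R}{d\log\lambda}=\E\big[|\sigma|\bigm| v\in\sigma\big]-\E\big[|\sigma|\bigm| v\notin\sigma\big],\qquad
\omega=\mathsf d(\mu_{H-N[v]},\mu_{H-v}).
\end{gather*}
They satisfy
\begin{equation}\label{eq:basic}
0\le s\le \deg_H(v)\log(1+\lambda),\qquad \theta\le R=\lambda e^{-s},\qquad |D|\le 1+\omega .
\end{equation}

The number $4$ in Theorem~\ref{thm:main} comes from the next lemma.

\begin{LEMMA}\label{lem:constants}
There are constants $1<\lambda_0<5/4$, $\kappa>0$, $4<\rho_1<\rho_2<5$ and $1<p<2<q$ with $1/p+1/q=1$ such that $\gamma:=\rho_2^{1/q}\kappa^{1/p}<1$ and
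\begin{equation}\label{eq:potential}
\theta^p\log\frac{\lambda(1-\theta)}{\theta}\le\kappa\log\frac1{1-\theta}\qquad(0<\theta<1,\ 0<\lambda\le\lambda_0).
\end{equation}
\end{LEMMA}

\begin{proof}
For $(p,\lambda)$ near $(2,1)$ the left side is negative when $\theta>2/3$, and the ratio of the two sides extends continuously to $\theta=0$. The best $\kappa$ is therefore continuous in $(p,\lambda)$. It suffices to show that it is less than $1/4$ at $(2,1)$, where only $\theta\le 1/2$ matters.

Let $f(\theta)=4\theta\log\frac{1-\theta}\theta$ and $g(\theta)=1+\frac\theta2+\frac{\theta^2}3\le\frac1\theta\log\frac1{1-\theta}$. We have $f''=-4/(\theta(1-\theta)^2)\le-27$. At $\theta=1/5$ we have $g-f>0.0042$ and $|g'-f'|<0.09$. Writing $\theta=1/5+\delta$, we get
\[
g-f>0.0042-0.09|\delta|+13.5\,\delta^2>0.004 .
\]
As $g\le4/3$, it follows that $f/g\le 0.997$.
\end{proof}

We fix these constants. Until Section~\ref{sec:counter}, all fugacities lie in $\Lambda=[1/\lambda_0,\lambda_0]$, and all estimates are uniform in $\lambda\in\Lambda$.

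\subsection{Lemmas on sparse graphs}

\begin{LEMMA}\label{lem:gf}
For each $d$ there is a $c_d>0$ such that, if all vertices of $A\subseteq V(H)$ have degree at most $d$, then under $\mu_H$
\[
\E\, x^{|\sigma\cap A|}\le \exp(-c_d(1-x)|A|)\qquad(0\le x\le1).
\]
\end{LEMMA}

\begin{proof}
Lower the fugacities of the vertices $v\in A$ from $\lambda$ to $x\lambda$ one at a time. Each step multiplies the partition function by $(1+x\lambda P)/(1+\lambda P)$, where $P\ge(1+\lambda)^{-d}$ is the current probability in $H-v$ that $N(v)$ is unoccupied. This factor is at most $1-c_d(1-x)$.
\end{proof}

\begin{LEMMA}\label{lem:fourier}
If $G$ has $n$ vertices and at most $Kn$ edges, then $|\E e^{it|\sigma|}|\le e^{-cnt^2}$ for $|t|\le\pi$, where $c=c(K)>0$. In particular $\Var|\sigma|\ge cn$.
\end{LEMMA}

\begin{proof}
There is an independent set $A$ of at least $n/(8K+2)$ vertices of degree at most $4K$. Given $\sigma\setminus A$, the variable $|\sigma\cap A|$ is binomial with parameters $Y$ and $\lambda/(1+\lambda)$, where $Y\ge|\sigma\cap A|$ counts the vertices of $A$ with no occupied neighbour. Let $x=|1+\lambda e^{it}|/(1+\lambda)\le1-ct^2$. Then $|\E e^{it|\sigma|}|\le\E x^Y\le\E x^{|\sigma\cap A|}$, and Lemma~\ref{lem:gf} applies. The variance bound follows by letting $t\to0$.
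\end{proof}

Call a law $\nu$ on the independent sets of $G$ \emph{$(b,\delta)$-Gibbs} if the following holds for every set $B$ of at most $b$ vertices: with probability at least $1-\delta$, the conditional law of $\sigma\cap B$ given $\sigma\setminus B$ is the hard-core measure on $B\setminus N(\sigma\setminus B)$. The measure $\mu_G$ has this property for all $b$ and $\delta$.

\begin{LEMMA}\label{lem:hubs}
Given $K$ and $\eta>0$, there are $\Delta$, $b$ and $\delta>0$ with the following property. Let $G$ have $n$ vertices and at most $Kn$ edges, and let $X$ be its set of vertices of degree greater than $\Delta$. Then $\E_\nu|N(\sigma\cap X)|\le\eta n$ for every $(b,\delta)$-Gibbs law $\nu$.
\end{LEMMA}

\begin{proof}
Let $d=\lceil 8K/\eta\rceil$, and call a vertex \emph{light} if its degree is at most $d$. At most $\eta n/4$ vertices are not light. Choose $t$ such that $\delta:=e^{-c_dt}\le\eta/(8d)$, and let $b=t(d+1)$.

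Suppose a vertex $v$ has a set $A$ of $t$ light neighbours. Condition on $\sigma\setminus N[A]$, which blocks no vertex of $A$, and apply Lemma~\ref{lem:gf} with $x=0$. This gives $\nu(v\in\sigma)\le\nu(\sigma\cap A=\emptyset)\le2\delta$. Hence the expected number of light vertices in $N(\sigma\cap X)$ is at most $2\delta dn+t|X|\le\eta n/4+2Ktn/\Delta$. Now take $\Delta$ large.
\end{proof}

\section{Tame classes and unimodality}\label{sec:criterion}

\subsection{Tame classes}
Let the vertices of $G$ be ordered as $1,\dots,n$. Write $G_z$ for the subgraph induced by $\{z,\dots,n\}$, and $B_L(z)$ for the ball of radius $L$ about $z$ in $G_z$. A \emph{$z$-graph} is an induced subgraph of $G_z$ which contains $z$.

\begin{DEF}\label{def:tame}
A class $\G$ of graphs is \emph{tame} if there is a constant $K$, and an ordering of each $G\in\G$, such that the following hold for all $\lambda\in\Lambda$.
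\begin{itemize}
\item[(T1)] Every vertex has at most $K$ smaller neighbours.
\item[(T2)] There are numbers $b_z\ge0$ with $\sum_z b_z^q\le Kn$ such that $\omega(H,z)\le b_z(1+s(H,z))$ for every $z$-graph $H$.
\item[(T3)] For every $\varepsilon>0$ there are $L$ and $M$, independent of $G$, and a set of at least $(1-\varepsilon)n$ \emph{good} vertices with these properties. Every vertex lies in at most $M$ of the balls $B_L(z)$ with $z$ good. If $z$ is good, then $|B_{L+1}(z)|\le M$, and
\[
|\theta(H,z)-\theta(H',z)|+|D(H,z)-D(H',z)|\le\varepsilon
\]
whenever the $z$-graphs $H$ and $H'$ agree on $B_L(z)$.
\end{itemize}
\end{DEF}

\begin{THM}\label{thm:tame}
All but finitely many graphs in a tame class have a unimodal independence sequence.
\end{THM}

For the rest of this section $G$ belongs to a fixed tame class, and asymptotic statements refer to $n\to\infty$. By (T1), any $j$ vertices span at most $Kj$ edges. Let $\sigma_{<z}=\sigma\cap\{1,\dots,z-1\}$ and $H_z=G_z-N(\sigma_{<z})$. Under $\mu_G$, the conditional law of $\sigma\cap G_z$ given $\sigma_{<z}$ is $\mu_{H_z}$. We write $\theta_z,s_z,D_z$ for the quantities attached to $(H_z,z)$, and set them to $0$ if $z\notin H_z$. Finally, $m$ denotes the mean of $|\sigma|$ at $\lambda=1$.

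\subsection{Log-concavity near the mean}

\begin{LEMMA}\label{lem:increments}
Suppose $|F(\sigma)-F(\sigma')|\le|\sigma\triangle\sigma'|$ for all $\sigma,\sigma'$, and let $\xi_z=\E[F\mid\sigma_{<z+1}]-\E[F\mid\sigma_{<z}]$. Then
\[
\E\big[|\xi_z|^r\bigm|\sigma_{<z}\big]\le C(1+b_z)^r\qquad\text{for } r\in\{2,q\}.
\]
In particular $\Var F\le Cn$.
\end{LEMMA}

\begin{proof}
If $z\notin H_z$ then $\xi_z=0$. Otherwise $\xi_z=(\mathbf 1_{z\in\sigma}-\theta_z)J_z$, where $J_z$ is determined by $\sigma_{<z}$ and $|J_z|\le1+\omega(H_z,z)$. By (T2), the conditional moment is at most $2\theta_z(1+s_z)^r(1+b_z)^r$, and $\theta_z(1+s_z)^r$ is bounded by~\eqref{eq:basic}. Summing the case $r=2$ over $z$ bounds the variance.
\end{proof}

For $F=|\sigma|$ we have $J_z=D_z$. The sum of the conditional variances is then $Q=\sum_z\theta_z(1-\theta_z)D_z^2$, and $\E Q=\Var|\sigma|$.

\begin{LEMMA}\label{lem:qv}
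We have $\E|Q-\E Q|=o(n)$.
\end{LEMMA}

\begin{proof}
Fix $\eta>0$. By Lemma~\ref{lem:increments} and H\"older's inequality, any $\delta n$ vertices contribute at most $C\delta^{1-2/q}n$ to $Q$. Choose $\delta$ so that this is at most $\eta n$. Then choose $d$ so that at most $\delta n/2$ vertices $z$ have $\deg z>d$ or $b_z>d$. For all other $z$, \eqref{eq:basic} and (T2) give a constant $A$ with $D(H,z)^2\le A$ for all $z$-graphs $H$.

Apply (T3) with some $\varepsilon\le\delta/2$, and let $U$ be the set of good vertices with $\deg z\le d$ and $b_z\le d$. For $z\in U$, let $g_z(\sigma)\in[0,A]$ be the value of $\theta(1-\theta)D^2$ at $(H_z\cap B_L(z),z)$, or $0$ if $z\notin H_z$. If $\varepsilon$ is small enough, then $F=\sum_{z\in U}g_z$ satisfies $|Q-F|\le2\eta n$.

Changing $\sigma$ on a set $S$ changes $g_z$ only if $B_L(z)$ meets $N(S)$, so it changes $F$ by at most $AM|N(S)|$. Take $\Delta$ and $X$ from Lemma~\ref{lem:hubs}, applied with $\eta/(AM)$, and put $F'(\sigma)=F(\sigma\setminus X)$. Then $\E|F-F'|\le\eta n$. Moreover $F'/(AM\Delta)$ satisfies the hypothesis of Lemma~\ref{lem:increments}, so $\Var F'=O(n)$. Hence $\E|Q-\E Q|\le6\eta n+O(\sqrt n)$.
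\end{proof}

\begin{PROP}\label{prop:central}
There is a $c>0$ such that, for large $n$, we have $i_k^2>i_{k-1}i_{k+1}$ whenever $|k-m|\le cn$.
\end{PROP}

\begin{proof}
By Lemmas~\ref{lem:fourier} and~\ref{lem:increments}, $\tau^2:=\Var|\sigma|$ is of order $n$ throughout $\Lambda$. So, for small $c$, every integer $k$ with $|k-m|\le cn$ is the mean of $|\sigma|$ at some $\lambda\in\Lambda$. Consider any sequence of graphs with $n\to\infty$, together with such $k$ and $\lambda$.

The martingale central limit theorem~\cite[Corollary 3.1]{HH} states that sums of martingale differences converge to a standard Gaussian if the sum of their conditional variances tends to $1$ in probability and the sum of their absolute $q$th moments tends to $0$. For the differences $\xi_z/\tau$ of $|\sigma|/\tau$, the first condition is Lemma~\ref{lem:qv}. The second sum is $O(n^{1-q/2})$ by Lemma~\ref{lem:increments}. Thus $(|\sigma|-k)/\tau$ is asymptotically Gaussian.

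Let $P_j=i_j\lambda^j/Z_G$. By Fourier inversion,
\[
\tau^3(P_{k+1}-2P_k+P_{k-1})=\frac1{2\pi}\int_{-\pi\tau}^{\pi\tau}\tau^2\Big(2\cos\frac u\tau-2\Big)\,\E e^{iu(|\sigma|-k)/\tau}\,du .
\]
Lemma~\ref{lem:fourier} bounds the integrand by $u^2e^{-cu^2}$, so the right side tends to $-1/\sqrt{2\pi}$. Eventually, therefore, $2P_k>P_{k-1}+P_{k+1}\ge2\sqrt{P_{k-1}P_{k+1}}$, as required.
\end{proof}

\subsection{Locating the local maxima}
For $j$ with $i_j>0$, let $r_j=i_{j+1}/i_j$. Define
\[
k_-=\min\{j:r_j\le1\},\qquad k_+=\max\{j:r_j\ge1\}.
\]
The sequence is unimodal if $k_+\le k_-$.

\begin{PROP}\label{prop:modes}
We have $k_-=m+o(n)$ and $k_+=m+o(n)$.
\end{PROP}

\begin{proof}
We first show that the sequence is nearly flat next to $k_-$ and $k_+$. For a uniformly random independent set of size $j$, let $Y$ be the number of vertices which can be added to it. Then $y_j:=(j+1)r_j=\E Y$. Counting ordered pairs which can be added gives $y_jy_{j+1}\ge\E[Y^2-(2K+1)Y]$. Hence
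\begin{equation}\label{eq:slow}
y_{j+1}\ge y_j-(2K+1)\qquad\text{whenever } y_j>0 .
\end{equation}
As $y_0=n$, it follows that $k_+\ge k_--1\ge cn$ for large $n$.

Let $T=\lfloor\sqrt n\rfloor$. By~\eqref{eq:slow}, we have $1<r_j\le1+O(T/n)$ for $k_--T\le j<k_-$, and $1>r_j\ge1-O(T/n)$ for $k_+<j\le k_++T$. Let $I$ be either $[k_--T,k_-]$ or $[k_++1,k_++T]$. The numbers $i_j$ with $j\in I$ are then within a constant factor of each other.

Set $\lambda=1$, and let $\nu$ be $\mu_G$ conditioned on $|\sigma|\in I$. Each size has $\nu$-probability $O(1/T)$. If $|\sigma|$ is at distance at least $b$ from both ends of $I$, the size constraint does not affect any set of $b$ vertices. So $\nu$ is $(b,O(b/T))$-Gibbs for every $b$.

Let $p_z=\nu(z\in\sigma\mid\sigma_{<z})$, and apply (T3). If $z$ is good and $B=B_{L+1}(z)$, then $B\setminus N(\sigma\setminus B)$ agrees with $H_z$ on $B_L(z)$. Conditioning first on $\sigma\setminus B$ therefore gives $\E_\nu|p_z-\theta_z|\le\varepsilon+O(M/T)$. Since $\varepsilon$ is arbitrary,
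\begin{equation}\label{eq:close}
\sum_z\E_\nu|p_z-\theta_z|=o(n).
\end{equation}

Let $h$ be the binary entropy function. The relative entropy of $\nu$ with respect to $\mu_G$ is $-\log\mu_G(|\sigma|\in I)$, and $s_z=\log((1-\theta_z)/\theta_z)$ when $z\in H_z$. The chain rule gives
\[
-\log\mu_G(|\sigma|\in I)=\sum_z\E_\nu\big[h(\theta_z)-h(p_z)\big]+\sum_z\E_\nu\big[(p_z-\theta_z)s_z\big].
\]
The first sum is $o(n)$ by~\eqref{eq:close} and the uniform continuity of $h$. For the second, fix $\eta>0$ and take $\Delta$ and $X$ from Lemma~\ref{lem:hubs}. The vertices outside $X$ have $s_z\le\Delta$, so they contribute $o(n)$. The sets $N(z)\cap H_z$ with $z\in\sigma$ are pairwise disjoint. By~\eqref{eq:basic}, the vertices of $X$ therefore contribute at most
\[
\E_\nu\sum_{z\in\sigma\cap X}s_z\le\E_\nu|N(\sigma\cap X)|\le\eta n
\]
for large $n$. We conclude that $\mu_G(|\sigma|\in I)\ge e^{-o(n)}$.

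On the other hand, $\Var|\sigma|\le Cn$ throughout $\Lambda$, so $\log\E e^{t(|\sigma|-m)}\le Cnt^2$ for $|t|\le\log\lambda_0$. For each fixed $\delta>0$, the event $\big||\sigma|-m\big|\ge\delta n$ thus has exponentially small probability. Hence $I$ lies within $o(n)$ of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
For large $n$, Propositions~\ref{prop:central} and~\ref{prop:modes} show that $r_j$ is strictly decreasing on an interval containing $k_-$ and $k_+$. If $k_+>k_-$, then $1\le r_{k_+}<r_{k_-}\le1$, which is absurd.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Graphs of small growth rate}
We first construct the ordering.

\begin{LEMMA}\label{lem:order}
If $\rho(G)\le4$, then $G$ has an ordering such that, for every vertex $w$ and every $L$, at most $2\rho_1^L$ paths of length $L$ start at their smallest vertex and end at $w$.
\end{LEMMA}

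\begin{proof}
Give a non-backtracking walk of length $L\ge0$ the weight $u^L$, where $u=1/\rho_1$. Let $t_z<\infty$ be the total weight of the walks starting at $z$. For a neighbour $y$ of $z$, let $t_z^y$ be the total weight of those which do not begin with the step $zy$. Then
\[
t_z=t_z^y+ut_y^z\le t_z^y+ut_y .
\]
Order the vertices so that $t$ is non-increasing. If $w,\dots,y,z$ is a path of length $L\ge1$ with smallest vertex $z$, then $t_z^y\ge(1-u)t_z\ge(1-u)t_w$. The walks from $w$ which begin with this path have total weight $u^Lt_z^y\ge u^L(1-u)t_w$. So there are at most $u^{-L}/(1-u)\le2\rho_1^L$ such paths.
\end{proof}

Next we recall Weitz's recursion~\cite{Wei}. Let $v$ have neighbours $u_1<\dots<u_d$ in $H$, and put $H^j=H-\{v,u_1,\dots,u_{j-1}\}$. The \emph{children} of the pair $x=(H,v)$ are the pairs $(H^j,u_j)$. With sums taken over the children $y$ of $x$, we have
\begin{equation}\label{eq:weitz}
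s_x=\sum_y\log(1+R_y),\qquad D_x=1-\sum_y\theta_yD_y,\qquad \omega_x\le\sum_y\theta_y(1+\omega_y).
\end{equation}
The first identity is the telescoping product of the ratios $Z_{H^j}/Z_{H^{j+1}}$, and the second is its derivative. For the third, $\mu_{H^j}$ is a mixture of $\mu_{H^{j+1}}$ and, with weight $\theta_y$, of $\mu_{H^j}$ conditioned on $u_j\in\sigma$. Hence $\mathsf d(\mu_{H^j},\mu_{H^{j+1}})\le\theta_y(1+\omega_y)$, and we sum over $j$.

Iterating produces a finite rooted tree. Its nodes at depth $L$ correspond to distinct paths of length $L$ from $v$, and its levels up to $L$ are determined by the ball of radius $L$ about $v$.

\begin{PROP}\label{prop:growth}
The class of graphs with $\rho(G)\le4$ is tame.
\end{PROP}

\begin{proof}
We use the ordering of Lemma~\ref{lem:order}. The case $L=1$ of that lemma gives (T1). If $N_L(z)$ is the number of paths of length $L$ from $z$ in $G_z$, the lemma also gives
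\begin{equation}\label{eq:count}
\sum_zN_L(z)\le2\rho_1^Ln .
\end{equation}

Consider the tree of $(H,z)$ for a $z$-graph $H$. For a node $y$ below a node $x$, let $\pi_x(y)$ be the product of the values of $\theta$ on the path from $x$ to $y$, including $y$ but not $x$. By~\eqref{eq:potential} and~\eqref{eq:weitz}, the children $y$ of any node $x$ satisfy
\[
\sum_y\theta_y^ps_y\le\kappa s_x\qquad\text{and}\qquad\sum_y\theta_y\le s_x .
\]
Let $x$ have depth $j<L$, and let $y$ now run over its descendants at depth $L$. Iterating these bounds gives $\sum_y\pi_x(y)^p\le\theta_*^{p-1}\kappa^{L-j-1}s_x$, where $\theta_*\le 1$ is any upper bound for these $\theta_y$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\sum_y\pi_x(y)\le\big(\theta_*N_L(z)\big)^{1/q}\big(\kappa^{L-j-1}s_x\big)^{1/p}.
\end{equation}

\smallskip\noindent\emph{Proof of} (T2).
By~\eqref{eq:weitz}, $\omega(H,z)$ is at most the sum of $\pi_x(y)$ over all nodes $y$ below the root $x$. So~\eqref{eq:holder} shows that we may take $b_z=\sum_{L\ge1}N_L(z)^{1/q}\kappa^{(L-1)/p}$. Minkowski's inequality and~\eqref{eq:count} give
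\[
\Big(\sum_zb_z^q\Big)^{1/q}\le\sum_{L\ge1}(2\rho_1^Ln)^{1/q}\kappa^{(L-1)/p}\le Cn^{1/q}.
\]

\smallskip\noindent\emph{Proof of} (T3).
By~\eqref{eq:count}, there is an $A=A(\varepsilon)$ such that all but $\varepsilon n$ vertices satisfy $N_L(z)\le A\rho_2^L$ for every $L$. Call these good. The two bounds on balls in (T3) hold for every $L$ and a suitable $M$, by this definition and Lemma~\ref{lem:order}.

Let $z$ be good. Multiply the values $R_y$ at depth $L$ by $t\in(0,1]$, and recompute the levels above using the first identity of~\eqref{eq:weitz}. For a node $x$ at depth $j<L$, the derivative of $\log R_x$ with respect to $\log t$ is $\pm\sum_y\pi_x(y)$. The bound~\eqref{eq:holder} remains valid for the recomputed values, with $\theta_*=\min(1,t\lambda)$ and $s_x\le A\rho_2^{j+1}$. This derivative is therefore at most $C_{A,j}\,t^{1/q}\gamma^L$ in absolute value. Integrating from $t=0$, we see that $\log R_x$ is within $qC_{A,j}\gamma^L$ of a number determined by $H\cap B_L(z)$.

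Finally, if $x$ is the root, then $D(H,z)=1+\sum_y(-1)^{\operatorname{depth}(y)}\pi_x(y)$. By~\eqref{eq:holder}, the nodes of depth greater than $j$ contribute $O_A(\gamma^j)$. The rest is a sum of boundedly many products of values $\theta_y$ at depth at most $j$. Choosing first $j$ and then $L$ large proves (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:girth}]
The theorem follows from Proposition~\ref{prop:growth} and Theorem~\ref{thm:tame}. For the corollary, we may assume that the girth $g$ is finite. Let $L=\lceil g/2\rceil-1\ge\log_4n$. The non-backtracking walks of length $L$ from a given vertex have distinct ends, so there are at most $n$ of them. Cutting longer walks into pieces of length $L$ gives $\rho(G)\le n^{1/L}\le4$.
\end{proof}

\subsection{Edge replacement}
Theorem~\ref{thm:replace} follows from Theorem~\ref{thm:tame} and the next proposition.

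\begin{PROP}
If $W$ is connected and has non-adjacent endpoints, then the image of $R_W$ is tame.
\end{PROP}

\begin{proof}
Let $G=R_W(\Gamma)$ and $a=|V(W)|-2\ge1$. Call the vertices of $\Gamma$ \emph{old} and the others \emph{new}. Put the old vertices first, in order of non-increasing degree in $\Gamma$. Old vertices are pairwise non-adjacent and new ones have degree at most $a+1$, which gives (T1). If $z$ is new, its component in $G_z$ has at most $a$ vertices, so the estimates in (T2) and (T3) are trivial for $z$.

For old vertices we use a version of~\eqref{eq:weitz} which crosses a whole copy of $W$ in one step. Let $H$ be an induced subgraph of $G$, and let $v\in H$ be old, with neighbours $u_1<\dots<u_d$ in $\Gamma$. Let $C_j$ be the set of new vertices of $H$ in the copy of $W$ replacing $vu_j$. Put
\[
A_j=C_j\cap N(v),\qquad H^j=H-v-A_1-\dots-A_{j-1},\qquad e^{-\ell_j}=\mu_{H^j}(\sigma\cap A_j=\emptyset).
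\]
Then $s(H,v)=\sum_j\ell_j$. If $u_j\in H$, we call $(H^j-C_j,u_j)$ a child of $(H,v)$ and denote its quantities by $R_j,\theta_j,s_j,D_j,\omega_j$. Otherwise we set these to $0$. As $C_j$ is joined to the rest of $H^j$ only through $u_j$,
\begin{equation}\label{eq:ell}
\ell_j=\log\frac{Z_{C_j}+R_jZ_{C_j-N(u_j)}}{Z_{C_j-A_j}+R_jZ_{C_j-A_j-N(u_j)}} .
\end{equation}

The measure $\mu_{H^j}$ is a mixture of $\mu_{H^{j+1}}$ and, with weight $1-e^{-\ell_j}\le\ell_j$, of the measure $\mu'$ obtained by conditioning on $\sigma\cap A_j\ne\emptyset$. Given $\sigma\cap C_j$, the probability that $u_j\in\sigma$ is $0$ or $\theta_j$. So its probabilities under $\mu'$ and $\mu_{H^{j+1}}$ differ by at most $\theta_j$. Given the state of $u_j$, the two measures induce the same law outside $C_j$. It follows that
\begin{equation}\label{eq:block}
\omega(H,v)\le\sum_j\ell_j\big(a+\theta_j(1+\omega_j)\big),\qquad
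\Big|\frac{\partial\ell_j}{\partial\log R_j}\Big|\le\ell_j\theta_j,\qquad
\Big|\frac{\partial\ell_j}{\partial\log\lambda}\Big|\le a .
\end{equation}
Here~\eqref{eq:ell} is viewed as a function of two independent variables $R_j$ and $\lambda$. The two derivatives are the differences, between $\mu_{H^j}$ and $\mu_{H^{j+1}}$, of the expectations of $\mathbf 1_{u_j\in\sigma}$ and of $|\sigma\cap C_j|$. The bounds on them hold for any value of $R_j$, as one sees by giving $u_j$ fugacity $R_j$ and deleting everything outside $C_j\cup\{u_j\}$.

By~\eqref{eq:basic} we always have $\theta s\le\lambda/e<1/2$. Induction using~\eqref{eq:block} now gives $\omega(H,v)\le2(a+1)s(H,v)$, which proves (T2).

For (T3), declare a vertex good unless it is old and has degree greater than $d_0=2/\varepsilon$ in $\Gamma$. At most $2|E(\Gamma)|/d_0\le\varepsilon n$ vertices are not good. All the graphs $G_z$ with $z$ good lie in a single subgraph of bounded degree, which gives the bounds on balls.

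Let $z$ be old and good. In the tree of $(H,z)$ each node has at most $d_0$ children and $s\le ad_0$. Give the edge to a child the weight $\ell_j\theta_j$. Since $\sum_j\ell_j\theta_js_j\le s/2$, the total weight of the descending paths of length $k$ from any node is at most $2^{1-k}ad_0\theta_*$, where $\theta_*$ bounds $\theta$ at their last nodes.

We now argue as in Proposition~\ref{prop:growth}. Multiply the values of $R$ at depth $L$ by $t$ and integrate from $t=0$. This shows that $\log R$ at a node of depth $k$ is within $C2^{k-L}$ of a number determined by the first $L$ levels of the recursion. As $W$ is connected, that number depends only on $H\cap B_{(L+1)(a+1)}(z)$. Furthermore,
\[
D(H,v)=1-\sum_j\Big(\frac{\partial\ell_j}{\partial\log\lambda}+\frac{\partial\ell_j}{\partial\log R_j}D_j\Big).
\]
On iterating this identity, the levels beyond $k$ contribute $O(2^{-k})$. The remaining levels contribute one of finitely many continuous functions of $\lambda$ and of the values $R\in[0,\lambda_0]$ at depth at most $k+1$. Choosing first $k$ and then $L$ large proves (T3).
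\end{proof}

\section{Unions of two forests}\label{sec:counter}

To prove Theorem~\ref{thm:counter}, we find a union of two forests on which the hard-core model has two phases at fugacities below $1$. We then attach stars which produce these fugacities and give the two phases different sizes.

\subsection{Coexistence}
Let $B$ be the complete binary tree with levels $0,\dots,1000$, with each vertex replaced by two non-adjacent twins. It is connected and bipartite, and each vertex has at most two neighbours in the previous level and four in the next. Write $V=V(B)$, and let $d_v\le6$ be the degrees.

On the polytope of vectors $\beta\in[0,1]^V$ with $\beta_u+\beta_v\le1$ on every edge, define the \emph{Bethe entropy}
\begin{multline*}
S_B(\beta)=\sum_v\big[(d_v-1)(1-\beta_v)\log(1-\beta_v)-\beta_v\log\beta_v\big]\\
-\sum_{uv\in E(B)}(1-\beta_u-\beta_v)\log(1-\beta_u-\beta_v).
\end{multline*}
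For $x\in\bR^V$ let $\Phi(x)=\max_\beta\,(S_B(\beta)+x\cdot\beta)$.

\begin{LEMMA}\label{lem:coexist}
There is an $x\in(-\infty,0)^V$ for which the set of maximisers of $S_B(\beta)+x\cdot\beta$ is finite and has at least two elements.
\end{LEMMA}

\begin{proof}
Moving from a boundary point a fraction $\varepsilon$ of the way towards the constant vector $1/8$ increases $S_B$ by at least $c\varepsilon\log(1/\varepsilon)-O(\varepsilon)$. Indeed, the only losses of this order come from vertices with $\beta_v=1$, and these are outweighed by the edges at $v$, since $\frac34d_v>\frac78(d_v-1)$. So every maximiser is an interior point, and satisfies $x=-\nabla S_B(\beta)$.

\smallskip\noindent\emph{Finiteness.}
The off-diagonal entries of the Hessian are negative on edges and zero elsewhere. Change signs on one side of the bipartition and apply the Perron--Frobenius theorem. It shows that, at a maximiser, the kernel of the Hessian is trivial or is spanned by a vector with no zero entries. Fix a vertex $o$. The Hessian in the other coordinates is then negative definite. So the nearby points at which their partial derivatives vanish form an analytic arc parametrised by $\beta_o$. The objective is analytic on this arc. Hence either the maximiser is isolated, or a neighbourhood of it in the arc consists of maximisers. A non-isolated maximiser with largest $\beta_o$ therefore cannot exist. By compactness there are finitely many maximisers.

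\smallskip\noindent\emph{Non-uniqueness.}
Suppose that the maximiser $\beta^*(x)$ is unique for all $x\in(-\infty,0)^V$. Then $\beta^*$ is continuous and injective, so its image is open by invariance of domain. For $0<t\le0.22$, let $\beta(t)$ be the constant vector $t/(1+t)$, and let $x(t)=-\nabla S_B(\beta(t))$. A calculation gives
\[
e^{x_v(t)}=\frac{t}{(1-t)^{d_v}}\le\frac{0.22}{0.78^6}<1 .
\]
The set of $t$ with $\beta^*(x(t))=\beta(t)$ is closed in $(0,0.22]$ by continuity, and open because the image of $\beta^*$ is open. It contains all small $t$, because $\beta^*(x(t))\to0$ as $t\to0$ and $S_B$ is strictly concave near $0$. So $\beta(0.22)$ is a maximiser.

However, the negative of the Hessian at $\beta(t)$ is a positive multiple of
\[
\operatorname{diag}\big(1+(d_v-1)t^2\big)+tA ,
\]
where $A$ is the adjacency matrix (compare~\cite{WF}). Evaluate this form at $t=0.22$ on the vector which equals $(-1/\sqrt2)^j$ on level $j$. The result is at most
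\[
2\big(1001(1+5t^2)-2000\sqrt8\,t\big)<2(1243.3-1244.5)<0,
\]
a contradiction.
\end{proof}

\subsection{Lifts}
A \emph{random $N$-lift} of $B$ replaces each vertex with a \emph{fibre} of $N$ vertices, and each edge with an independent uniformly random perfect matching between the two fibres. The \emph{profile} $\beta$ of a set of vertices is defined by saying that it has $N\beta_v$ elements in the fibre over $v$. We need one result from the literature.

\begin{THM}[Ruozzi~\cite{Ruo}]\label{thm:ruozzi}
For a bipartite graph $H$ and any $x\in\bR^{V(H)}$, the hard-core partition function with fugacities $e^{x_v}$ is at least $\exp\max_\beta\,(S_H(\beta)+x\cdot\beta)$.
\end{THM}

\begin{LEMMA}\label{lem:lift}
For large $N$ there is an induced subgraph $B_N$ of an $N$-lift of $B$, of girth at least $\frac14\log N$, such that
\begin{itemize}
\item[(i)] at most $\exp(NS_B(\beta)+o(N))$ independent sets have profile $\beta$, uniformly in $\beta$;
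\item[(ii)] for each fixed $x\in\bR^V$, the partition function with fugacity $e^{x_v}$ on the fibre over $v$ is at least $\exp(N\Phi(x)-o(N))$.
\end{itemize}
\end{LEMMA}

\begin{proof}
In a random lift, the expected number of independent sets with profile $\beta$ is
\[
\prod_v\binom N{N\beta_v}\prod_{uv\in E(B)}\binom{N-N\beta_u}{N\beta_v}\Big/\binom N{N\beta_v}=\exp\big(NS_B(\beta)+O(\log N)\big).
\]
There are polynomially many profiles. The expected number of cycles of length $j\le\frac14\log N$ is $O(6^j)$. By Markov's inequality, some lift satisfies (i) and has at most $\sqrt N$ cycles of length at most $\frac14\log N$. It satisfies (ii) by Theorem~\ref{thm:ruozzi}, applied to vectors which are constant on fibres. Deleting a vertex from each short cycle preserves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $x$ from Lemma~\ref{lem:coexist}. There are a vertex $o$ and numbers $a<b$ such that some maximiser has $\beta_o<a$, some has $\beta_o>b$, and none has $\beta_o\in[a,b]$. So $S_B(\beta)+x\cdot\beta\le\Phi(x)-c_0$ whenever $\beta_o\in[a,b]$, for some $c_0>0$. Fix $\eta>0$ with $2\eta<|x_o|$ and $10|V|\eta<c_0$, and put $\eta'=\eta(b-a)/(4|V|)$.

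Consider hard-core measures on $B_N$ whose logarithmic fugacities are within $2\eta$ of $x_o$ over $o$, and within $\eta'$ of $x_v$ over each $v\ne o$. By Lemma~\ref{lem:lift}, for large $N$ they all satisfy
\begin{equation}\label{eq:gap}
\bP(a\le\beta_o\le b)\le e^{-c_0N/2}.
\end{equation}
Suppose the logarithmic fugacity over $o$ is a constant $x_o+\zeta$ with $\zeta\in[\eta,2\eta]$. The sets with $\beta_o<a$ have total weight at most $\exp\big(N(\Phi(x)+\zeta a+|V|\eta')+o(N)\big)$. The partition function is at least $\exp\big(N(\Phi(x)+\zeta b-|V|\eta')-o(N)\big)$. Hence $\bP(\beta_o>b)\to1$. Symmetrically, $\bP(\beta_o<a)\to1$ if $\zeta\in[-2\eta,-\eta]$.

We now realise such fugacities by attaching stars. Join a vertex $u$ of $B_N$ to the centres of $j$ new copies of $K_{1,d}$. For a uniformly random independent set of the enlarged graph, this gives $u$ the effective fugacity $(1+2^{-d})^{-j}$. Given the restriction of the set to $B_N$, the stars are independent, and occupying $u$ raises the expected total size by
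\[
1+\frac{j(d/2-1)}{1+2^d}.
\]
Over each $v\ne o$, fix $d\ge2$ and $j$ so that the logarithmic fugacity is within $\eta'$ of $x_v$. This is possible because $x_v<0$.

Over $o$ we use stars $K_{1,d'}$, where $d'$ is a much larger constant. Start with the same number of stars at each vertex, chosen so that $\zeta\in[\eta,2\eta]$. Add further stars one at a time, cycling through the fibre, until it has a constant $\zeta\in[-2\eta,-\eta]$. Each step changes probabilities by a factor of at most $2$. So at some stage $\frac14\le\bP(\beta_o>b)\le\frac12$, and then $\bP(\beta_o<a)\ge\frac14$ by~\eqref{eq:gap}. Let $G$ be the graph at this stage, and $\sigma$ a uniformly random independent set of $G$.

Every vertex over $o$ carries $j$ or $j+1$ stars, for some $j\ge(|x_o|-2\eta)2^{d'}$. The conditional mean of $|\sigma|$ given $\sigma\cap B_N$ therefore lies in
\[
m_0+D_oN\beta_o+[0,CN].
\]
Here $m_0$ is deterministic, $C$ does not depend on $d'$, and $D_o\to\infty$ as $d'\to\infty$, uniformly in $N$. We take $d'$ large enough that $D_o(b-a)>C+4$. By Hoeffding's inequality, $|\sigma|$ is within $N$ of its conditional mean except with exponentially small probability.

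Together with~\eqref{eq:gap}, this gives an integer $k$ such that $\bP(|\sigma|=k)\le e^{-cN}$, while $\bP(|\sigma|<k)$ and $\bP(|\sigma|>k)$ are both at least $1/5$. As $G$ has $O(N)$ vertices, there are $k_1<k<k_2$ with $i_{k_1}>i_k<i_{k_2}$. So the independence sequence of $G$ is not unimodal.

It remains to check the other properties. The graph $G$ is bipartite, has bounded degree, and has the same girth and growth rate as $B_N$. Order its vertices by level, with the stars last and their centres before their leaves. Each vertex then has at most two earlier neighbours, so $G$ is a union of two forests.

Finally, give a directed edge of $B_N$ which ends in level $j$ the weight $2^{-j/2}\sqrt2$ if it leads away from level $0$, and $2^{-j/2}\sqrt3$ otherwise. An edge of the first kind has at most four non-backtracking continuations of the first kind and one of the second. For an edge of the second kind these numbers are three and two. In both cases the continuations have total weight at most $\sqrt8+\sqrt3$ times that of the edge. Hence $\rho(G)\le\sqrt8+\sqrt3<4.57$.
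\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:counter} place the critical growth rate for eventual unimodality between $4$ and $\sqrt8+\sqrt3$. We do not know its exact value. Our positive results also concern large graphs only, and we have not made $n_0$ explicit. In particular, for forests they recover the theorem of~\cite{FLNYZ} but not that of~\cite{ZL,LVZ}.

It would be interesting to find further tame classes, and planar graphs are the most natural candidate. They can have arbitrarily large growth rate, so Theorem~\ref{thm:main} does not cover them. Theorem~\ref{thm:counter} shows that a proof would have to use more than their sparsity.

\end{document}
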